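\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bbm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\mathcal{S}_{0}^{2}}
\newcommand{\Skb}[1]{\overline{\mathcal{S}}_{0}^{2,#1}}
\newcommand{\KhR}{\mathrm{KhR}}
\newcommand{\RW}[1]{\KhR^{-}_{2,#1}}
\newcommand{\cRW}[1]{\underline{\KhR}^{-}_{2,#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\belt}[1]{\widetilde{\mathbbm{1}}(#1)}
\newcommand{\bk}{\mathbf{k}}
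\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{1}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\title[Lasso Operators and Skein Lasagna Modules]{Lasso Operators and the 1-Dimensional Inputs Skein Lasagna Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montague and Sullivan compute the Khovanov skein lasagna module with 1-dimensional inputs as a cabled Rozansky--Willis homology modulo a lasso relation. We show that this relation amounts to taking coinvariants of one universal Hopf algebra, which acts once for each 2-handle. In the null-homologous theory the algebra is free on generators of negative homological degree, and none of them can be omitted. For simply connected 4-manifolds this determines the kernel of the map from the ordinary skein lasagna module, and shows that the two invariants agree when $H_2=0$. We also correct the calculation for $S^2\times D^2$, which disproves a finiteness conjecture of Montague and Sullivan.
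\end{abstract}

\maketitle

\section{Introduction}

The skein lasagna module $\Sk(X;L)$ of Morrison--Walker--Wedrich \cite{MWW22} extends Khovanov homology to links $L$ in the boundary of a compact oriented 4-manifold $X$. For 2-handlebodies, Manolescu--Neithalath \cite{MN22} expressed it through the cables of the attaching link, and Ren--Willis \cite{RW24} used their formula to distinguish exotic pairs. There is also a formula for arbitrary handle decompositions \cite{MWW23}, but 1-handles make it hard to apply. This led Ren--Sullivan--Wedrich--Willis--Zhang \cite{RSWWZ25} to allow 1-handlebodies as inputs, labeled by the link homology of Rozansky \cite{Roz10} and Willis \cite{Wil21}. Their invariant has two types $\diamond\in\{O,T\}$, with null-homologous and 2-divisible input links respectively, and there are comparison maps
\[
\Sk(X;L)\xrightarrow{\ f_{0,O}\ }\Skb{O}(X;L)\xrightarrow{\ f_{O,T}\ }\Skb{T}(X;L).
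\]

Handle attachment formulas for $\Skb{\diamond}$ were found by Montague--Sullivan \cite[Theorem 1.1]{MS26}. Let $X_2$ be obtained from $\natural^nS^1\times B^3$ by attaching 2-handles along $K=K_1\cup\dots\cup K_m$. They identify $\Skb{\diamond}(X_2;L)$ with the coequalizer of two maps
\[
\bigoplus_{i=1}^m\cRW{\diamond}(K(i),L)\rightrightarrows\cRW{\diamond}(K,L)
\]
of cabled Rozansky--Willis homologies. This is their \emph{lasso relation}. To impose it, one needs the homology of all cables of $m$ auxiliary links $K(i)\subset\#^{n+1}S^1\times S^2$, each more complicated than $K$.

We remove the auxiliary links and replace the lasso relation by local relations that do not depend on $K$. Let $\belt{k,\ell}\subset S^1\times S^2$ consist of $k$ positively and $\ell$ negatively oriented longitudes. Given $u\in\RW{\diamond}(\belt{k,\ell})$, place an input $S^1\times B^3$ labeled by $u$ along a push-off of $K_i$. This gives a map $\psi_i^u$ which adds $k+\ell$ strands to the cable of $K_i$. For $\belt{2,0}$ and $\belt{0,2}$, these are the disoriented annulus maps of \cite[Section 4.5]{MS26}. Let
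\[
R_\diamond:=\cRW{\diamond}(\belt{1,0},\emptyset)
\]
be the cabled homology of a single longitude. It is spanned by the classes $u$. Our main theorem is the following, where $\Sym$ denotes the free graded-commutative algebra over $\Q$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected oriented 4-manifold with handle decomposition $X_1\subset X_2\subset X_3\subset X_4=X$, where $X_1=\natural^nS^1\times B^3$ and the 2-handles are attached along $K=K_1\cup\dots\cup K_m$. Let $L\subset\partial X$ be a link, regarded as a link in $\partial X_1$.
\begin{enumerate}
\item There is a nonzero bigraded vector space $\fl$, supported in negative homological degrees, such that
\[
R_O=\Sym(\fl),\qquad R_T=\Sym(\fl)[\sigma^{\pm1}].
\]
The maps $\psi_i^u$ define $m$ commuting actions of $R_\diamond$ on $\cRW{\diamond}(K,L)$.
\item Capping with core disks induces isomorphisms
\begin{align*}
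\Skb{O}(X_2;L)&\cong\cRW{O}(K,L)\Big/\sum_{i,\ \lambda\in\fl}\im\psi_i^\lambda,\\
\Skb{T}(X_2;L)&\cong\cRW{T}(K,L)\Big/\Big(\sum_{i,\ \lambda\in\fl}\im\psi_i^\lambda+\sum_i\im(\psi_i^\sigma-1)\Big).
\end{align*}
\item The module $\Skb{\diamond}(X;L)$ is the further quotient in which the attaching sphere of each 3-handle acts as $0$ without a dot and as $1$ with a dot.
\item No proper graded subspace of $\fl$ can replace $\fl$ in (2) for all $X_2$.
\end{enumerate}
\end{theorem}

Item (3) is the 3-handle relation of \cite{MWW23,MS26}. Item (2) is a case of Theorem \ref{thm:general}, which needs no handle decomposition and applies to any connected 1-handlebody $N\subset X$ carrying $\pi_1(X)$. There the operators depend linearly on a class in $H_2(X,N)$. The proof does not use the formula of \cite{MS26}. Taking $N$ to be a ball gives the next result.

\begin{theorem}\label{thm:sc}
Suppose in addition that $X$ is simply connected.
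\begin{enumerate}
\item The space $\fl\otimes H_2(X)$ acts on $\Sk(X;L)$ by commuting operators, and $f_{0,O}$ is the projection onto the coinvariants. In particular, $f_{0,O}$ is an isomorphism if $X$ is contractible or a homotopy sphere.
\item We have $\cRW{O}(K,L)\cong R_O^{\otimes n}\otimes\Sk(X_2;L)$. If the classes $\sum_ia_{ji}[K_i]$, $1\le j\le n$, form a basis of $H_1(X_1;\Z)$, then the ordinary module $\Sk(X_2;L)$ is the quotient of $\cRW{O}(K,L)$ by the images of the operators $\sum_ia_{ji}\psi_i^\lambda$, $\lambda\in\fl$.
\end{enumerate}
\end{theorem}

The two types can be compared for any fundamental group.

\begin{theorem}\label{thm:OT}
Let $X$ be connected, and let $\alpha$ be an integral skein grading with mod $2$ reduction $\overline\alpha$. Then $f_{O,T}\colon\Skb{O}(X;L;\alpha)\to\Skb{T}(X;L;\overline\alpha)$ is the projection onto the coinvariants of an action of $\{\delta\in H_2(X;\Z):2\delta=0\}$. It is therefore an isomorphism if $H_2(X;\Z)$ has no 2-torsion.
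\end{theorem}

The comparison maps were previously shown to be surjective for simply connected $X$ \cite[Proposition 3.4]{MS26}.

\subsection{Calculations}

Since $\fl$ has negative degree, the type $O$ lasso relation has no effect in the highest nonzero homological degree of a given skein grading. This settles the simplest example.

\begin{proposition}[Section \ref{sec:S2D2}]\label{prop:S2D2}
There are algebra isomorphisms
\[
\Skb{O}(S^2\times D^2)\cong\Q[A_0^{\pm1},A_1],\qquad
\Skb{T}(S^2\times D^2)\cong\Q[A_0,A_1]/(A_0^2-1).
\]
Both are infinite-dimensional in every skein grading.
\end{proposition}

This disproves \cite[Conjecture 1.5]{MS26}, which predicts finite dimension in each skein grading for 2-handlebodies. It also disagrees with \cite[Proposition 1.2]{MS26}, where $A_1$ is found to vanish. Remark \ref{rmk:sign} traces the discrepancy to a sign. The lasso relation does have an effect on the disk bundles $D(p)$ over $S^2$ of negative Euler number.

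\begin{proposition}[Section \ref{sec:Dp}]\label{prop:Dp}
For $p<0$, the map $f_{0,O}$ for $D(p)$ has nonzero kernel in tri-degree $(h,q,\alpha)=(0,2|p|,2)$.
\end{proposition}

\subsection{Future Directions}

We do not compute the graded dimension of $\fl$. This is a question about the stable Hochschild homology of Khovanov's arc algebras, whose Hochschild cohomology is the subject of a conjecture of Rozansky \cite{Roz10}.

\begin{question}
Is $\fl$ one-dimensional in each negative homological degree?
\end{question}

By Theorem \ref{thm:sc}, the next question has a positive answer whenever $\Sk(X;L;\alpha)$ is bounded above in homological degree.

\begin{question}
For simply connected $X$, does $\Sk(X;L;\alpha)\ne0$ imply $\Skb{O}(X;L;\alpha)\neq0$?
\end{question}

\section{Background}

\subsection{Notation and Conventions}

Manifolds are smooth, compact and oriented. Links and surfaces are framed and oriented. We use the $\mathfrak{gl}_2$ theory over $\Q$, which has no sign ambiguities, and commutativity refers to the Koszul sign rule. Homology groups of spaces have integer coefficients. An \emph{isotopy of $X$} starts at the identity and fixes a neighborhood of $\partial X$. A \emph{1-handlebody} is a finite, possibly empty, disjoint union of manifolds $\natural^nS^1\times B^3$. The homology of the unknot is $V=\Q\langle\bI,\bX\rangle$, with $\bI$ and $\bX$ in quantum degrees $-1$ and $1$. A dot on a surface is a ball input labeled by $\bX$.

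For a link $J$ in the boundary of a 1-handlebody, $\RW{\diamond}(J)$ is computed by inserting the bounded-above Rozansky projector at each 1-handle. It is set to zero unless $J$ is null-homologous (type $O$) or 2-divisible (type $T$). We use the following facts. The first three come from the functoriality theorem of \cite{RSWWZ25} and its values on elementary cobordisms \cite[Sections 3 and 6]{RSWWZ25}.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $N\subset\Int N'$ are 1-handlebodies, a cobordism in $N'\setminus\Int N$ from $J$ to $J'$ induces a map $\RW{\diamond}(J)\to\RW{\diamond}(J')$. These maps respect composition, disjoint union and diffeomorphisms. For unions of balls they are the maps of \cite{MWW22}. On null-homologous links, type $T$ is type $O$ with the bigrading shifted by $(w/2,-w/2)$, where $w$ is the writhe.
\item\label{K2} Joining two components of $N$ by a 1-handle away from the link induces the K\"unneth isomorphism $\RW{\diamond}(J_1)\otimes\RW{\diamond}(J_2)\cong\RW{\diamond}(J_1\sqcup J_2)$.
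\item\label{K3} Canceling a 1-handle by a standard 2-handle induces the counit $\epsilon$ of the projector.
\item\label{K4} If $k+\ell=2n$, then $\RW{T}(\belt{k,\ell})$ is the Hochschild homology of the arc algebra $H^n$, in homological degrees $h\le0$ \cite{Roz10}. Its degree zero part is dual to the center of $H^n$, so has dimension $\binom{2n}{n}$ \cite{Kho04}.
\end{enumerate}

A \emph{filling} of $(X,L)$ consists of a 1-handlebody $N\subset\Int X$, a cobordism $\Sigma\subset X\setminus\Int N$ from a link $J\subset\partial N$ to $L$, and a label $v\in\RW{\diamond}(J)$. The module $\Skb{\diamond}(X;L)$ is spanned by fillings modulo isotopy of $\Sigma$ rel boundary, linearity in $v$, and \emph{enclosement}. Enclosement replaces $N$ by a larger 1-handlebody and $v$ by its image under \ref{K1}. A filling has bidegree $\deg v-(0,\chi(\Sigma))$. Its skein grading is the class it determines in $H_2(X,L)$, with $\Z/2$ coefficients in type $T$. Allowing only unions of balls as inputs gives $\Sk(X;L)$.

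\subsection{Formulas for the Ordinary Module}

For a closed 3-manifold $Y$, let $\Cat(Y)$ be the category of links in $Y$ with morphism spaces $\Sk(Y\times I;-J\sqcup J')$. Let $K(\bk^+,\bk^-)$ be the cable of $K$ with $k_i^+$ positively and $k_i^-$ negatively oriented copies of $K_i$.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Gluing two 4-manifolds along a closed 3-manifold $Y$ corresponds to the tensor product of their modules $\Sk$ over $\Cat(Y)$ \cite[Section 3.1]{BKL25}.
\item\label{S2} If $W'$ is obtained from $W$ by attaching 2-handles along $K$, capping with core-parallel disks identifies $\Sk(W';L)$ with the quotient of
\[
\bigoplus_{\bk^\pm}\Sk(W;K(\bk^+,\bk^-)\cup L)\{-|\bk^+|-|\bk^-|\}
\]
by the relations $\beta v=v$, $\psi_i^{[0]}v=0$ and $\psi_i^{[1]}v=v$. Here $\beta$ braids parallel strands, respecting orientations, and $\psi_i^{[j]}$ creates two opposite copies of $K_i$ by an annulus with $j$ dots \cite{MN22}, \cite[Section 3]{MWW23}.
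\item\label{S3} A 4-handle does not change $\Sk$ \cite{MN22}. A 3-handle with attaching sphere $S$ imposes the relations $v\cup S=0$ and $v\cup\dot S=v$, where an undotted or dotted copy of $S$ is added in a collar. This is \cite[Theorem 3.7]{MWW23}, written out using the fact that the equator of $S$ is a split unknot.
\end{enumerate}

The cabled Rozansky--Willis homology $\cRW{\diamond}(K,L)$ is defined by the formula in \ref{S2}, with $\RW{\diamond}$ in place of $\Sk(W;\cdot)$. This is \cite[Definition 4.3]{MS26}, summed over all levels. There the braid action is replaced by the permutation action through which it factors.

\section{Skein lasagna modules with a fixed input}

From now on $X$ is connected. We drop $\diamond$ from the notation when the type plays no role.

\subsection{Definition and First Properties}

\begin{definition}
For a 1-handlebody $N\subset\Int X$, set
\[
\M(N)=\M^\diamond(X,N;L):=\RW{\diamond}(\,\cdot\,)\otimes_{\Cat(\partial N)}\Sk(X\setminus\Int N;\,\cdot\,\sqcup L).
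\]
\end{definition}

Thus $\M(N)$ is spanned by fillings whose input is $N$ together with some balls. The input $N$ may absorb the contents of its collar, but it may not move. We have $\M(\emptyset)=\Sk(X;L)$, regraded in type $T$, and a tautological map $\tau_N\colon\M(N)\to\Skb{\diamond}(X;L)$.

If $N\subset\Int N'$, cut along $\partial N'$ using \ref{S1} and evaluate the inner part using \ref{K1}. This defines an enclosement map $e\colon\M(N)\to\M(N')$. These maps compose, and $\tau_{N'}e=\tau_N$. The map $e$ is an isomorphism if $N'$ is $N$ together with a collar. We suppress such collars, so $e$ also makes sense when $N$ and $N'$ share components. By \ref{S1}, $e$ is also an isomorphism if $N$ is empty and $N'$ is a ball. Finally, a diffeomorphism $\phi$ of $X$ rel boundary induces maps $\phi_*\colon\M(N)\to\M(\phi N)$ commuting with $e$.

\begin{lemma}\label{lem:colim}
The maps $\tau_N$ identify $\Skb{\diamond}(X;L)$ with the colimit of the spaces $\M(N)$ along the maps $e$.
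\end{lemma}

\begin{proof}
Send a filling with input $N$ to its class in $\M(N)$. Isotopy and linearity hold in $\M(N)$, and enclosement is given by $e$, so this defines a map from $\Skb{\diamond}(X;L)$ to the colimit. It is inverse to the map induced by the $\tau_N$, because $e$ identifies a filling in $\M(N)$ having further input balls $B$ with the same filling in $\M(N\sqcup B)$.
\end{proof}

\begin{lemma}\label{lem:isotopy}
Let $\phi_t$ be an isotopy of $X$. If $\phi_t(N)\subset\Int N'$ for all $t$, then $e\phi_{1*}=e$ as maps $\M(N)\to\M(N')$. For any isotopy, $\tau_{\phi_1N}\phi_{1*}=\tau_N$.
\end{lemma}

\begin{proof}
Choose an isotopy $\eta_t$ supported in $\Int N'$ which agrees with $\phi_t$ near $N$. Then $\eta_t^{-1}\phi_t$ is an isotopy of $X\setminus\Int N$, so it acts trivially on $\M(N)$. Hence $\phi_{1*}=\eta_{1*}$. Since $\eta_1$ is the identity near $\partial N'$, we have $e\eta_{1*}=e$ by \ref{K1}. For the second claim, divide the isotopy into steps during which $N$ stays inside a fixed thickening of itself.
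\end{proof}

\begin{lemma}\label{lem:cable}
With $X_1$ pushed into the interior of $X_2$, capping with core-parallel disks gives $\cRW{\diamond}(K,L)\cong\M(X_2,X_1;L)$. The module $\M(X,X_1;L)$ is the quotient of this space by the relations in \ref{S3}.
\end{lemma}

\begin{proof}
Apply \ref{S2} to $W=\partial X_1\times I$ with a link $J$ in the incoming boundary. This presents $\Sk(X_2\setminus\Int X_1;-J\sqcup L)$, naturally in $J$, in terms of the spaces $\operatorname{Hom}_{\Cat(\partial X_1)}(J,K(\bk^+,\bk^-)\cup L)$. Tensoring with $\RW{\diamond}$ is right exact and turns these spaces into $\RW{\diamond}(K(\bk^+,\bk^-)\cup L)$. The second claim follows in the same way from \ref{S3}.
\end{proof}

\subsection{Moving the Input}

\begin{definition}
A 1-handlebody $N\subset\Int X$ is \emph{full} if it is connected and $\pi_1(N)\to\pi_1(X)$ is onto. A \emph{track} $f\colon P\to N$ between 1-handlebodies is a homotopy $P\times I\to X$ from the inclusion to a map into $N$, considered up to deformation through such homotopies.
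\end{definition}

Tracks compose by concatenation. An isotopy $\phi_t$ with $\phi_1(P)\subset\Int N$ determines a track $[\phi]$. Every track arises this way, because $P$ can be shrunk toward a core graph and a generic homotopy of a graph in $X$ is an isotopy.

Equivalently, let $E_N\to X$ be the fibration whose fiber over $x$ is the space of paths from $x$ to $N$. Tracks are homotopy classes of sections of $E_N$ over the core of $P$. If $N$ is full, the fiber is connected with fundamental group $\pi_2(X,N)$, and every $P$ admits a track to $N$.

\begin{proposition}\label{prop:track}
If $N$ is full, the map $f_*:=e\phi_{1*}\colon\M(P)\to\M(N)$ depends only on the track $f=[\phi]$.
\end{proposition}

The argument for arcs below is the elementary half of Dax's comparison of embeddings with maps \cite{Dax72}; see also \cite{Gab21}.

\begin{proof}
Let $U=\Int N$ and let $\Gamma$ be a core graph of $P$. Let $\theta_s$, $s\geq0$, be an isotopy which moves $P$ within itself into arbitrarily small neighborhoods of $\Gamma$. Let $\mathcal D$ be the space of diffeomorphisms $\phi$ of $X$ rel boundary with $\phi(\Gamma)\subset U$. For $\phi\in\mathcal D$, the map $e(\phi\theta_s)_*$ is defined for large $s$. By Lemma \ref{lem:isotopy} it is independent of $s$, is constant along paths in $\mathcal D$, and equals $e\phi_*$ if $\phi(P)\subset U$. It therefore suffices to show that two isotopies with the same track end in the same component of $\mathcal D$.

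Concatenate the reverse of the first isotopy with the second, and replace $\Gamma$ by its image under the first. We obtain $\Gamma\subset U$ and an isotopy $\chi_t$ with $\chi_1\in\mathcal D$, whose restriction $\Gamma\times I\to X$ is homotopic rel $\Gamma\times\partial I$ into $U$. We must join $\chi_1$ to the identity in $\mathcal D$.

On the vertices, the homotopy is a two-parameter family of finitely many points, which are generically distinct. By parametrized isotopy extension we can deform $\chi$ rel endpoints along this family. Then the vertices stay in $U$, and the square swept out by each edge is trivial in $\pi_2(X,U)$. After composing $\chi_t$ with an isotopy supported in $U$, we may assume that it fixes a union $Z$ of small balls around the vertices. Deleting $\Int Z$ does not change $\pi_2(X,U)$, by general position.

Let $A=\Gamma\setminus\Int Z$. Let $\mathcal E$ be the space of embeddings of these arcs in $X\setminus\Int Z$, fixed near their ends, and let $\mathcal E_U$ be the subspace of embeddings in $U$. The path $\chi_t|_A$ is homotopic rel endpoints, through maps, to a path $\beta$ of maps into $U$. Generically $\beta$ lies in $\mathcal E_U$. A generic two-parameter family of arcs in a 4-manifold consists of embeddings, apart from finitely many immersions with one double point. Hence $\chi|_A\cdot\beta^{-1}\in\pi_1(\mathcal E)$ is a product of conjugates of small loops around such immersions.

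Each small loop pushes a finger of one strand along a short arc and swings it around a meridian sphere of another strand. Transport the short arc back along the conjugating path by isotopy extension. The conjugate then becomes a loop of the same kind, based at $A$ and supported in an arbitrarily thin neighborhood of an arc $a$ with ends on $A$. Since $N$ is full, $a$ is homotopic rel ends into $U$. By general position it is ambiently isotopic into $U$, keeping $A\cup Z$ fixed. So each conjugate is homotopic to a loop in $\mathcal E_U$.

It follows that $\chi|_A$ is homotopic in $\mathcal E$, rel endpoints, into $\mathcal E_U$. Isotopy extension lifts this to a homotopy of $\chi$ rel endpoints into $\mathcal D$.
\end{proof}

Suppose an isotopy $\phi$ carries $P$ into $\Int P'$, and $f\colon P'\to N$ is a track with $N$ full. Composing isotopies gives
\begin{equation}\label{eq:compose}
f_*\circ e\phi_{1*}=(f\circ[\phi])_*.
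\end{equation}
In particular, tracks between full 1-handlebodies act functorially, and constant tracks act by $e$. By Lemma \ref{lem:isotopy}, $\tau_Nf_*=\tau_{P'}$.

\subsection{Adding a Trivial Circle}

Fix a standard copy $C\subset\Int B^4$ of $S^1\times B^3$, and let $c$ be a disk spanning its oriented core. Since $B^4$ is $C$ with a canceling 2-handle, Lemma \ref{lem:cable} gives
\[
R=\M(B^4,C;\emptyset).
\]
We write $1$ for the class of the empty filling. Let $\varepsilon\colon R\to\Q$ be enclosement of $C$ in a ball.

Let $B\subset\Int X\setminus N$ be a parametrized ball, and let $P\subset\Int B$ be a 1-handlebody. Deleting $B$ does not change $\M(N)$, by \ref{S3}. So $x\in\M(B,P;\emptyset)$ and $v\in\M(N)$ have a well-defined union
\[
x\boxtimes v\in\M(P\sqcup N).
\]
This operation commutes with diffeomorphisms, and with enclosement inside or outside $B$.

For connected $N$, put $B$ in an outer collar of $N$. Let $N^+=N\natural C$ be obtained by joining $N$ to $C\subset B$ along a short arc.

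\begin{lemma}\label{lem:kunneth}
The map $\kappa\colon R\otimes\M(N)\to\M(N^+)$, $r\otimes v\mapsto e(r\boxtimes v)$, is an isomorphism.
\end{lemma}

\begin{proof}
Let $\widehat N$ be $N$ together with the collar. The same construction gives maps
\[
\kappa_J\colon R\otimes\M(\widehat N,N;J)\to\M(\widehat N,N^+;J),
\]
natural in $J\in\Cat(\partial\widehat N)$. By \ref{S1}, $\kappa$ is obtained from these by tensoring with the module of $X\setminus\Int\widehat N$. It suffices to show that each $\kappa_J$ is bijective, and we may isotope $J$ away from the site of the connected sum.

The manifold $\widehat N$ is obtained from $N^+$ by attaching a 2-handle along the new longitude. By Lemma \ref{lem:cable}, the source and target of $\kappa_J$ are the quotients of
\[
\bigoplus_{k,\ell}\RW{\diamond}(\belt{k,\ell})\otimes\RW{\diamond}(J)
\qquad\text{and}\qquad
\bigoplus_{k,\ell}\RW{\diamond}(\belt{k,\ell}\sqcup J)
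\]
by the braid and annulus relations. The map $\kappa_J$ is induced by the isomorphisms \ref{K2}, which intertwine these relations by \ref{K1}.
\end{proof}

\section{2-handles}

Throughout this section $N$ is full.

\subsection{Lasso Operators}

Let $d\colon(D^2,S^1)\to(X,N)$ be a continuous map, and let $B$ be a parametrized ball in $X$. We obtain a track $C\to N$, also written $d$, as follows. Contract $C$ to the center of $B$, move this point to $d(0)$ along a path, and expand it to $d(S^1)$ through the images of concentric circles.

Given a track $g\colon P\to N$, choose $B$ disjoint from $P$. For $r\in R$ and $w\in\M(P)$, the element $(d\sqcup g)_*(r\boxtimes w)$ does not depend on the ball or the path. Indeed, $X\setminus P$ is connected and carries $\pi_1(X)$, so any two choices are related by an isotopy fixing $P$ and a homotopy of the path. Such an isotopy fixes $w$, and \eqref{eq:compose} applies.

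\begin{definition}
The \emph{lasso operator} $\rho_d(r)$ on $\M(N)$ is given by
\[
\rho_d(r)v:=(d\sqcup\id)_*(r\boxtimes v).
\]
\end{definition}

By Proposition \ref{prop:track}, it depends only on the free homotopy class of $d$ as a map of pairs. For every track $g\colon P\to N$ we have
\begin{equation}\label{eq:key}
\rho_d(r)\,g_*w=(d\sqcup g)_*(r\boxtimes w).
\end{equation}
To see this, write $g=[\phi]$ and choose $B$ with $\phi_1(B)$ disjoint from $N$. Then $e\phi_{1*}(r\boxtimes w)=r\boxtimes g_*w$, and we apply $(d\sqcup\id)_*$ and \eqref{eq:compose}.

For a track $f\colon N\to N'$, write $fd$ for the disk $d$ extended by the track of its boundary. Write $1$ for the constant disk.

\begin{lemma}\label{lem:rho}
The lasso operators have the following properties.
\begin{enumerate}
\item $f_*\rho_d(r)=\rho_{fd}(r)f_*$ for every track $f$ between full 1-handlebodies.
\item Any two lasso operators on $\M(N)$ commute.
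\item $\rho_d(1)=\id$ and $\rho_1(r)=\varepsilon(r)\,\id$.
\item Let $N^{+n}$ be obtained from $N$ by adding $n$ trivial circles, with spanning disks $c_1,\dots,c_n$. Then
\[
r_1\otimes\dots\otimes r_n\otimes v\longmapsto\rho_{c_1}(r_1)\cdots\rho_{c_n}(r_n)e(v)
\]
is an isomorphism $R^{\otimes n}\otimes\M(N)\to\M(N^{+n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:compose} and \eqref{eq:key}, both sides of (1) send $v$ to $(fd\sqcup f)_*(r\boxtimes v)$. By \eqref{eq:key},
\[
\rho_d(r)\rho_{d'}(r')v=(d\sqcup d'\sqcup\id)_*(r\boxtimes r'\boxtimes v),
\]
and taking the two balls disjoint proves (2). In (3), the first formula holds because $1\boxtimes v=e(v)$. The second holds because the track of the constant disk factors through a ball in $B$ enclosing $C$. For (4), the track $c\colon C\to N^+$ is constant, so \eqref{eq:key} gives $\rho_c(r)e(v)=\kappa(r\otimes v)$. Now iterate Lemma \ref{lem:kunneth}, using (1).
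\end{proof}

\subsection{The Algebra \texorpdfstring{$R$}{R}}

Let $C_n\subset B^4$ be a ball with $n$ trivial circles added. The group $\pi_2(B^4,C_n)$ is free on $c_1,\dots,c_n$, and Lemma \ref{lem:rho}(4) identifies $\M(B^4,C_n;\emptyset)$ with $R^{\otimes n}$. In $R$ itself we have $\rho_c(r)1=r$. This is \eqref{eq:key} with $P=\emptyset$ and with $B$ a large concentric ball containing $C$.

Define a product, a map $\iota$ and a coproduct $\Delta r=\sum r_{(1)}\otimes r_{(2)}$ on $R$ by
\begin{equation}\label{eq:hopf}
rr'=\rho_c(r)r',\qquad \iota(r)=\rho_{c^{-1}}(r)1,\qquad
\rho_{c_1c_2}(r)1=\sum\rho_{c_1}(r_{(1)})\rho_{c_2}(r_{(2)})1.
\end{equation}
This is the familiar way in which monoidal functors on free groups give commutative Hopf algebras; see \cite{Hab16}.

\begin{proposition}\label{prop:hopf}
For all $(X,N)$ and all $d,d_1,d_2\in\pi_2(X,N)$,
\begin{equation}\label{eq:mult}
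\rho_d(rr')=\rho_d(r)\rho_d(r'),\qquad
\rho_{d_1d_2}(r)=\sum\rho_{d_1}(r_{(1)})\rho_{d_2}(r_{(2)}).
\end{equation}
Moreover, $R$ is a commutative and cocommutative bigraded Hopf algebra with counit $\varepsilon$ and antipode $\iota$.
\end{proposition}

\begin{proof}
Fix $v\in\M(N)$, a ball $B$ disjoint from $N$, a connected 1-handlebody $P\subset\Int B$ and a track $f\colon P\to N$. For $x\in\M(B,P;\emptyset)$ put $F(x)=(f\sqcup\id)_*(x\boxtimes v)$. Then $F(1)=v$. If $b$ is a disk in $(B,P)$, the isotopy defining $\rho_b$ is supported in $B$. So \eqref{eq:compose} and \eqref{eq:key} give
\[
F(\rho_b(r)x)=(fb\sqcup f\sqcup\id)_*(r\boxtimes x\boxtimes v)=\rho_{fb}(r)F(x).
\]
Taking $P=C$, $f=d$, $b=c$ and $x=r'$ gives the first formula. For the second, take $P=C_2$, choose $f$ with $fc_i=d_i$, and apply $F$ to the last equation in \eqref{eq:hopf}.

The product is commutative because $rr'=\rho_c(r)\rho_c(r')1$. The first formula in \eqref{eq:mult}, for $d=c$, $1$ and $c_1c_2$, shows that it is associative and that $\varepsilon$ and $\Delta$ are multiplicative. Apply the second formula to the relations
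\[
(c_1c_2)c_3=c_1(c_2c_3),\qquad c\cdot1=c=1\cdot c,\qquad cc^{-1}=1=c^{-1}c,
\]
and evaluate on the empty filling. This gives the coassociativity, counit and antipode axioms. Finally, $\Delta$ is cocommutative because $c_1c_2$ and $c_2c_1$ are freely homotopic.
\end{proof}

To determine $R$ in homological degree zero, we use a capping argument like that of Ren--Zhan \cite{RZ26}.

\begin{lemma}\label{lem:zero}
The homological degree zero part of $\RW{O}(\belt{n,n})$ is spanned by the classes of disjoint unions of oriented, possibly dotted, annuli in $S^1\times B^3$.
\end{lemma}

\begin{proof}
Arrange the $2n$ strands in a row with alternating orientations. A crossingless matching with dots on some arcs, multiplied by $S^1$, gives a class of this kind. Cancel the 1-handle, so that the link becomes an unlink. By neck-cutting, the image of the class in $V^{\otimes2n}$ has a factor $\bI\otimes\bX+\bX\otimes\bI$ for each undotted arc and $\bX\otimes\bX$ for each dotted arc. Order words lexicographically with $\bI<\bX$. The least word in the image has $\bI$ exactly at the left ends of the undotted arcs.

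There are $\binom{2n}{n}$ words in which every final segment has at least as many letters $\bX$ as $\bI$. Each occurs as a least word: match every $\bI$, as an opening bracket, with a later $\bX$, and join the remaining letters consecutively by dotted arcs. So our classes span a space of dimension at least $\binom{2n}{n}$. By \ref{K4}, this is everything.
\end{proof}

The space $\M(N)$ is also graded by the class $a\in H_2(X,N\cup L)$ of the surface. The space $\M^O(N)$ is the summand of $\M^T(N)$ on which the boundary of $a$ in $H_1(N)$ vanishes. In particular
\[
R_T=\bigoplus_{j\in2\Z}R_j,\qquad R_0=R_O,
\]
where $R_j$ has class $j[c]$ and is spanned by labels on the links $\belt{k,\ell}$ with $k-\ell=j$. For $r\in R_j$, the operator $\rho_d(r)$ adds $j[d]$ to $a$. Hence $R_jR_{j'}\subset R_{j+j'}$, $\iota R_j\subset R_{-j}$ and $\Delta R_j\subset R_j\otimes R_j$.

\begin{proposition}\label{prop:R}
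The space $\fl$ of primitive elements of $R_O$ lies in negative homological degrees, and $R_O=\Sym(\fl)$. There is a grouplike element $\sigma\in R_2$ of bidegree $(0,0)$ with $R_T=R_O[\sigma^{\pm1}]$.
\end{proposition}

\begin{proof}
By \ref{K4}, $R_T$ lies in homological degrees $h\le0$. Write $R_j^0$ for the part of $R_j$ with $h=0$. By Lemma \ref{lem:zero}, $R_0^0$ lies in the image of $e\colon\Sk(B^4)=\Q\to R_O$. Since $\varepsilon(1)=1$, we get $R_0^0=\Q$. Thus $R_O$ is connected, and the Milnor--Moore theorem \cite{MM65} gives the first claim.

In degree zero, the counit $\RW{T}(\belt{2,0})\to V\otimes V$ is induced by a saddle, so its image contains $\bX\otimes\bX$. By \ref{K3}, there is then an element $\sigma\in R_2$ of bidegree $(0,0)$ with $\varepsilon(\sigma)=1$. In the identity $\sum\sigma_{(1)}\iota(\sigma_{(2)})=1$, every term lies in $R_0^0=\Q$. Hence $R_2^0$ contains a unit, and is therefore one-dimensional. So $\sigma$ is a unit and $R_{2j}=R_0\sigma^j$. Moreover $\Delta\sigma$ is a multiple of $\sigma\otimes\sigma$, and the counit axiom shows that the multiple is $1$.
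\end{proof}

\begin{corollary}\label{cor:linear}
For $\lambda\in\fl$, the operators $\rho_d(\lambda)$ and $\rho_d(\sigma)$ depend only on $\delta=[d]\in H_2(X,N)$. Denote them by $\lambda(\delta)$ and $\sigma(\delta)$. They are defined for all $\delta$, and
\[
\lambda(\delta+\delta')=\lambda(\delta)+\lambda(\delta'),\qquad\sigma(\delta+\delta')=\sigma(\delta)\sigma(\delta').
\]
\end{corollary}

\begin{proof}
By \eqref{eq:mult}, both operators define homomorphisms on $\pi_2(X,N)$. They depend only on free homotopy classes, so they are invariant under the action of $\pi_1(N)$. The pair $(X,N)$ is 1-connected, so the quotient of $\pi_2(X,N)$ by this action is $H_2(X,N)$, by the relative Hurewicz theorem \cite[Theorem 4.37]{Hat02}.
\end{proof}

\subsection{A 2-handle Formula}

\begin{theorem}\label{thm:general}
Let $N\subset\Int X$ be full, and let $\delta_1,\dots,\delta_m$ generate $H_2(X,N)$. Then $\tau_N\colon\M^\diamond(X,N;L)\to\Skb{\diamond}(X;L)$ is onto. Its kernel is the sum of the images of the operators $\lambda(\delta_i)$ for $\lambda\in\fl$, together with the images of $\sigma(\delta_i)-1$ in type $T$.
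\end{theorem}

\begin{proof}
Let $Q$ be the quotient of $\M(N)$ by all elements $\rho_d(r)v-\varepsilon(r)v$. By Proposition \ref{prop:R}, Corollary \ref{cor:linear} and \eqref{eq:mult}, this is the quotient in the statement. The element $\tau_N\rho_d(r)v=\tau_{C\sqcup N}(r\boxtimes v)$ does not depend on $d$. Comparing with $d=1$ shows that $\tau_N$ factors through $Q$.

We claim that any two tracks $f,g\colon P\to N$ induce the same map $\M(P)\to Q$. View them as sections of $E_N$ over the core of $P$. The fiber is connected, so we can make them agree at the vertices. On each edge they then differ by the insertion of a loop in the fiber. Changing one edge at a time, we may assume that $g$ is obtained from $f$ by inserting one loop $d\in\pi_2(X,N)$ at one point.

Regard $f$ as a track to $N^+$, and let $h\colon P\to N^+$ be obtained from it by inserting the new disk $c$ at that point. For $b\in\pi_2(X,N)$, let $p_b\colon N^+\to N$ be the track which is constant on $N$ and takes $c$ to $b$. Then
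\[
f=p_1\circ h,\qquad g=p_d\circ h.
\]
For $w\in\M(P)$, Lemma \ref{lem:kunneth} lets us write $h_*w=\sum_j\kappa(r_j\otimes v_j)$. The restriction of $p_b$ to $C\sqcup N$ is $b\sqcup\id$. Therefore
\[
f_*w=\sum_j\varepsilon(r_j)v_j,\qquad g_*w=\sum_j\rho_d(r_j)v_j.
\]
These agree in $Q$, which proves the claim.

We now have a canonical map $q_P\colon\M(P)\to Q$ for every $P$. These maps are compatible with enclosement by \eqref{eq:compose}. By Lemma \ref{lem:colim} they define $q\colon\Skb{\diamond}(X;L)\to Q$. The identity track shows that $q\tau_N$ is the quotient map. Also $\tau_Nq_P=\tau_P$ for all $P$. Hence $q$ is inverse to the map induced by $\tau_N$.
\end{proof}

We now describe the operators when $N=X_1$. In a collar $\partial X_1\times I$, let $P$ be a tubular neighborhood of $K_i'\times\{\frac12\}$, where $K_i'$ is a new framed push-off of $K_i$. Identify $P$ with $S^1\times B^3$ using the framing. Join $\belt{k,\ell}\subset\partial P$ to $\partial X_1\times\{1\}$ by annuli parallel to $K_i'\times[\frac12,1]$, and take product annuli on all existing strands. For $u\in\RW{\diamond}(\belt{k,\ell})$, \ref{K1} gives the map
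\[
\psi_i^u\colon\RW{\diamond}\big(K(\bk^+,\bk^-)\cup L\big)\to\RW{\diamond}\big(K(\bk^++k\mathbf e_i,\bk^-+\ell\mathbf e_i)\cup L\big)
\]
from the introduction.

\begin{lemma}\label{lem:local}
Under Lemma \ref{lem:cable}, $\psi_i^u$ induces $\rho_{d_i}([u])$, where $d_i$ is the core of the $i$-th 2-handle and $[u]$ is the class of $u$ in $R$.
\end{lemma}

\begin{proof}
Cap all strands with core-parallel disks. Let $B$ be a regular neighborhood of the union of $P$, the annulus $K_i'\times[\frac12,1]$ and its core-parallel cap. Then $(B,P)\cong(B^4,C)$. The ball $B$ contains the filling $[u]$ and misses the filling representing $v$. Thus $\psi_i^u(v)=e([u]\boxtimes v)$. The disk spanning $P$ in $B$ is homotopic to $d_i$, so the constant track from $P$ to the thickened $X_1$ is the track $d_i$.
\end{proof}

\subsection{Types \texorpdfstring{$O$ and $T$}{O and T}}

\begin{proof}[Proof of Theorem \ref{thm:OT}]
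Choose a full $N$ and put $G=H_2(X,N)$. Let $Q$ be the quotient of $\M^T(N)$ by the images of all $\lambda(\delta)$. It is graded by the classes $a\in H_2(X,N\cup L)$ with boundary $[L]$ in $H_1(L)$. Since $H_2(N)=H_2(L)=0$, both $H_2(X,L)$ and $G$ inject into $H_2(X,N\cup L)$. Their images are the kernels of the boundary maps to $H_1(N)$ and $H_1(L)$ respectively. The same holds mod $2$.

By Theorem \ref{thm:general}, $Q_\alpha=\Skb{O}(X;L;\alpha)$, and $\Skb{T}(X;L)$ is the space of coinvariants of $G$ acting by $\sigma(\delta)\colon Q_a\to Q_{a+2\delta}$. Suppose two gradings $a,a'$ agree mod $2$. Then $a-a'=2b$, and $b\in G$ because $H_1(L)$ is torsion-free. So the gradings reducing to $\overline\alpha$ form exactly one orbit. It follows that $\Skb{T}(X;L;\overline\alpha)$ is the space of coinvariants of $Q_\alpha$ under the stabilizer $\{\delta\in G:2\delta=0\}$. Finally, $G$ and $H_2(X)$ have the same torsion, because $H_1(N)$ is free.
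\end{proof}

\section{1-, 3- and 4-Handles}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The 1-handlebody $X_1$ is full in both $X_2$ and $X$. In each case the cores of the 2-handles generate the relative second homology. Item (1) follows from Proposition \ref{prop:R}, Lemma \ref{lem:local}, Lemma \ref{lem:rho} and \eqref{eq:mult}, apart from the assertion $\fl\ne0$. That assertion is proved in Section \ref{sec:Dp} and is not used before then. Items (2) and (3) follow from Theorem \ref{thm:general} and Lemmas \ref{lem:cable} and \ref{lem:local}.

For (4), present $B^4$ by a canceling pair of a 1-handle and a 2-handle. The cabled homology is $R$, and $\psi_1^u$ is multiplication by $[u]$. Using only a subspace $\fl'\subset\fl$ gives the quotient $\Sym(\fl/\fl')$. This equals $\Skb{\diamond}(B^4)=\Q$ only if $\fl'=\fl$.
\end{proof}

In a simply connected manifold, each 1-handle contributes a free factor of $R$.

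\begin{proof}[Proof of Theorem \ref{thm:sc}]
A ball $N\subset\Int X$ is full. We have $\M^O(N)=\Sk(X;L)$, $H_2(X,N)=H_2(X)$ and $\tau_N=f_{0,O}$. Item (1) is therefore Corollary \ref{cor:linear} and Theorem \ref{thm:general}.

For (2) we work in $X_2$, which is also simply connected. Put $\delta_j=\sum_ia_{ji}[d_i]\in H_2(X_2,X_1)$. Lift the basis $\partial\delta_j$ of $H_1(X_1)$ to a free basis of $\pi_1(X_1)$, and choose disks $b_j\in\pi_2(X_2,X_1)$ bounding these loops. After modifying them by elements of $\pi_2(X_2)=H_2(X_2)$, we may assume $[b_j]=\delta_j$.

Let $N\subset\Int X_1$ be a ball, and let $f\colon N^{+n}\to X_1$ be the track with $fc_j=b_j$. Its final map is a homotopy equivalence. So $f$ induces a fiber homotopy equivalence $E_{N^{+n}}\to E_{X_1}$, and hence has an inverse track. Thus $f_*$ is an isomorphism. By Lemma \ref{lem:rho}(1) and (4), the map
\[
R_O^{\otimes n}\otimes\Sk(X_2;L)\to\cRW{O}(K,L),\qquad
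r_1\otimes\dots\otimes r_n\otimes v\mapsto\rho_{b_1}(r_1)\cdots\rho_{b_n}(r_n)e(v)
\]
is an isomorphism. Multiplication by $\lambda$ in the $j$-th factor corresponds to $\lambda(\delta_j)=\sum_ia_{ji}\psi_i^\lambda$. This proves both claims.
\end{proof}

\section{Calculations}

\subsection{\texorpdfstring{$S^2\times D^2$}{S2 x D2}}\label{sec:S2D2}

By \cite[Theorem 1.2]{MN22}, $\Sk(S^2\times D^2)=\Q[A_0^{\pm1},A_1]$. Here $A_0$ and $A_1$ are the dotted and undotted core spheres, of tri-degrees $(0,0,1)$ and $(0,-2,1)$. The product comes from gluing along $S^2\times I$, so the comparison maps are algebra homomorphisms.

\begin{proof}[Proof of Proposition \ref{prop:S2D2}]
The module $\Sk(S^2\times D^2)$ lies in homological degree zero, so $\fl$ acts on it by zero. By Theorem \ref{thm:sc}(1), $f_{0,O}$ is an isomorphism.

Now take $N$ to be a ball in type $T$. The element $\sigma([S^2])1\in\Sk(S^2\times D^2)$ has tri-degree $(0,0,2)$, so it is a multiple of $A_0^2$. It maps to $1$ in $\Skb{T}(S^2\times D^2)$. Embedding $S^2\times D^2$ in $B^4$, where $A_0$ evaluates to $1$, shows that the multiple is $1$. We obtain a homomorphism $\Q[A_0,A_1]/(A_0^2-1)\to\Skb{T}(S^2\times D^2)$. It is bijective by Theorem \ref{thm:OT} for $\alpha=0$ and $\alpha=1$. In skein grading $\alpha$, both modules have the infinite basis $A_1^jA_0^{\alpha-j}$, $j\ge0$.
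\end{proof}

\begin{remark}\label{rmk:sign}
The proof of \cite[Proposition 6.1]{MS26} kills $A_1$ using matchings that join equally oriented strands. It assigns such an arc the vector $\bI\otimes\bX+\bX\otimes\bI$, and lets the symmetric group permute tensor factors without signs. These two conventions are not compatible.

For example, consider $\belt{2,2}$ with the positive strands first. Take the functional on $V^{\otimes4}$ that sends a word with a single $\bI$ to the orientation sign of that strand, and all other words to zero. By Lemma \ref{lem:zero} it vanishes on the image of the counit. It takes the value $2$ on $(\bI\otimes\bX+\bX\otimes\bI)\otimes\bX\otimes\bX$, so this vector is not in the image. The vector that does lie in the image is $(\bI\otimes\bX-\bX\otimes\bI)\otimes\bX\otimes\bX$, and its symmetrization is zero.
\end{remark}

\subsection{\texorpdfstring{$D(p)$, $p<0$}{D(p), p<0}}\label{sec:Dp}

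We use two results of Ren--Willis. First, for a knot trace, $\Sk$ and its Lee deformation are sequential colimits of symmetrized homologies of cables, along symmetrized dotted annulus maps \cite[Section 5]{RW24}. The Lee maps are induced by filtered chain maps whose associated graded maps are the Khovanov ones. Second, an embedding $i\colon X\to k\CPb$ gives the bound $s(X;\alpha)\ge|i_*\alpha|$ \cite[Section 1.6]{RW24}. Here $s(X;\alpha)$ is the filtration degree of the canonical Lee class of $\alpha$, and $|\cdot|$ is the $\ell^1$-norm. Tubing together the exceptional spheres embeds $D(p)$ in $|p|\CPb$, so
\begin{equation}\label{eq:s}
s(D(p);2)\ge2|p|.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Dp}]
Let $J=T(2,2p)$ be the parallel 2-cable of the $p$-framed unknot, which has writhe $4p$. The complex $\mathrm{FT}^p$ of its twist region has the identity tangle in homological degree zero. Its other terms lie in positive degrees and have through-degree zero. The chain $\bX\otimes\bX$ in degree zero is a cycle, with class $v\in\KhR_2^{0,2|p|+2}(J)$. Capping with two core disks gives $[v]\in\Sk(D(p))$ of tri-degree $(0,2|p|,2)$.

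We first show $[v]\neq0$. Up to a scalar, the Lee cycle $z$ of the orientation of $J$ is $\bX\otimes\bX$ plus terms of lower quantum degree. Capping $z$ gives the canonical Lee class of $\alpha=2$. If $[v]=0$, then some composite $\Theta$ of maps in the colimit kills $v$. The leading term of $\Theta(z)$ is then a Khovanov boundary, so $\Theta(z)$ is homologous to a Lee cycle of lower filtration degree. This gives $s(D(p);2)<2|p|$, contradicting \eqref{eq:s}.

Next, let $\widetilde J\subset S^1\times S^2$ be $\belt{2,0}$ with $p$ full twists. We claim that $v$ lies in the image of the counit $\epsilon\colon\RW{T}(\widetilde J)\to\KhR_2(J)$. Let $\Pi$ be the cone of the counit of the two-strand projector. Stacking $\Pi$ with a tangle of through-degree zero gives a contractible complex. Hence $\Pi\otimes\mathrm{FT}^p\simeq\Pi$, with the quantum shift of the degree zero term. The degree zero homology of its closure is the cokernel of the saddle map $V\to V\otimes V$. This cokernel vanishes in the quantum degree of $\bX\otimes\bX$. The long exact sequence of the cone therefore gives $v=\epsilon(u)$ for some $u$.

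By \ref{K3}, the image of $[v]$ in $\Skb{T}(D(p))$ is represented by an input $S^1\times B^3$ along the attaching circle, labeled by $u$, together with two core-parallel disks. A regular neighborhood of this input and the core disk is a 4-ball containing the whole filling. So the image is a multiple of the empty filling. Its type $T$ homological degree is $2p\ne0$, and hence it is zero. By Theorem \ref{thm:OT}, $f_{0,O}[v]=0$.
\end{proof}

By Theorem \ref{thm:sc}(1), $\fl$ acts nontrivially on $\Sk(D(p))$. In particular $\fl\neq0$, which completes the proof of Theorem \ref{thm:main}.

\end{document}
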